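\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\sset}[2]{\{\, #1 : #2\, \}}
\newcommand{\sub}{\subseteq}
\newcommand{\Un}{\bigcup}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{A subparacompact space that is not dually discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define, in ZFC, an explicit zero-dimensional, first countable, hereditarily
subparacompact space with a neighborhood assignment that has no discrete kernel,
closed or not. This answers the question of Borges and Wehrly whether
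subparacompact spaces are D-spaces, and shows that they need not even be dually
discrete. We also construct a perfectly normal, paracompact space in which finite
unions of discrete sets do not suffice as kernels. The second construction needs
only that $2^\mu=\mu^+$ for a single infinite cardinal $\mu$, regular or singular.
\end{abstract}

\maketitle

\section{Introduction}

We ask how much control a covering property gives over the centers of a cover.
All spaces are Hausdorff.
A \emph{neighborhood assignment} on a space $X$ gives each point $x$ an open
neighborhood $N(x)$. A set $D\sub X$ is a \emph{kernel} of the assignment if the set
$N[D]:=\Un_{x\in D}N(x)$ is all of $X$.
The space is a \emph{D-space}~\cite{vDP} if every assignment has a closed discrete
kernel, and is \emph{dually discrete}~\cite{vMTW,BTW} if every assignment has a kernel
that is discrete as a subspace.
The second property is much weaker. For example, the ordinal space $\omega_1$ is dually
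discrete and is not D.

It was long unknown whether any of the standard covering properties implies D, or at
least dual discreteness; see the surveys~\cite{Eisworth,Gruenhage}.
One of these properties is \emph{subparacompactness}: every open cover has a
$\sigma$-discrete closed refinement. It is shared by the classical examples of
D-spaces, such as the finite powers of the Sorgenfrey line and the semistratifiable
spaces. Borges and Wehrly~\cite{BW} asked whether all subparacompact spaces are D.
Repov\v{s} and Zdomskyy~\cite{RZ} proved that, consistently, those of cardinality
$\aleph_1$ are.

Recently, Tsaban~\cite{Tsaban} used the Continuum Hypothesis (CH) to construct a
regular, hereditarily Lindel\"of, and thus paracompact, space that is not D.
His argument needs the kernel to be closed, since it works by finding convergent
sequences in it. For subparacompact spaces, we dispense with both the hypothesis and
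the closedness.

\begin{theorem}\label{thm:main}
There is a zero-dimensional, first countable, separable, submetrizable, hereditarily
subparacompact space that is not dually discrete. In particular, it is not a D-space.
\end{theorem}

The space and the assignment are given by formulas, and no transfinite recursion is
involved.

For paracompact spaces we obtain a stronger failure, from a very weak hypothesis.

\begin{theorem}\label{thm:para}
Suppose that $2^\mu=\mu^+$ for some infinite cardinal $\mu$.
There is a zero-dimensional, perfectly normal, hereditarily paracompact space, of
hereditary Lindel\"of number at most $\mu$, with a neighborhood assignment such that no
finite union of discrete subspaces is a kernel.
\end{theorem}

The hypothesis holds under the Proper Forcing Axiom, with $\mu=\aleph_1$.
It also holds, with $\mu$ a suitable singular strong limit cardinal, if $0^\sharp$ does
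not exist (Jensen) or if there is a strongly compact cardinal (Solovay);
see~\cite{Jech}. It is not a theorem of ZFC, provided that large cardinals are
consistent~\cite{FW}, and we were not able to remove it.
The space in Theorem~\ref{thm:main} is not Lindel\"of, and the Lindel\"of versions of
these questions are not decided here in ZFC.

\subsection*{Acknowledgments}
The proof of Theorem~\ref{thm:para} combines three earlier methods.
From Tsaban~\cite{Tsaban}, who builds on Soukup and Szeptycki~\cite{SS12,SS19}, we take
the idea of adding, for each potential kernel, a point that escapes it and is otherwise
generic; Lemma~\ref{lem:selection} plays the role of his selection lemma.
Generic rows and columns come from the HFC and HFD constructions of Hajnal and
Juh\'asz~\cite{Juhasz}. Obtaining paracompactness by adjoining a clopen partition for
each cover, and working with neighborhoods that record the resulting dependencies, is an
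idea used by Balogh~\cite{Balogh}.
The topology in Theorem~\ref{thm:main} is of the classical butterfly, or bow-tie, type.

\section{Auxiliary results}\label{sec:aux}

Call a space $X$ a \emph{butterfly space} if it has a coarser, separable metrizable
topology $\tau$ such that each point $x$ has a base of open neighborhoods $U$ with
$U\setminus\set{x}\in\tau$. Subspaces of butterfly spaces are butterfly spaces.

\begin{lemma}\label{lem:subpara}
Every butterfly space is hereditarily subparacompact.
\end{lemma}

\begin{proof}
It suffices to prove subparacompactness. Let $\mathcal U$ be an open cover of $X$.
For each point $x$, choose an open neighborhood $U_x$ that is contained in a member of
$\mathcal U$ and has $U_x\setminus\set{x}\in\tau$. Let
$O:=\Un_{x\in X}(U_x\setminus\set{x})$.
Since $\tau$ is regular and second countable, the set $O$ is the union of countably many
$\tau$-closed sets, each contained in a member of $\mathcal U$.
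The set $F:=X\setminus O$ is closed, and $U_x\cap F=\set{x}$ for all $x\in F$.
Thus the singletons of $F$ form a discrete family. Together with the countably many
closed sets, they form a $\sigma$-discrete closed refinement of $\mathcal U$.
\end{proof}

The proof of Theorem~\ref{thm:main} is based on the following countable configuration.
Let $I:=\sset{a_n,b_n}{n<\omega}$ be a set of distinct symbols, and let
$Y:=I\cup\set{\infty}$. The points of $I$ are isolated in $Y$, and the sets
\[
Y_n:=\set{\infty}\cup\sset{a_m}{m\ge n}\qquad(n<\omega)
\]
form a base at the point $\infty$. Define
\[
c(a_n):=\set{b_n},\qquad c(b_n):=Y_{n+1},\qquad c(\infty):=Y_0.
\]
For each $t\in I$, the set $c(t)$ is clopen in $Y$ and $t\notin c(t)$.
For a set $H\sub Y$, let $c[H]:=\Un_{h\in H}c(h)$.

\begin{lemma}\label{lem:step}
Let $H$ be a discrete subspace of $Y$ with $\infty\in c[H]$.
There is an element $t\in I\setminus c[H]$ such that $c(t)\cap H\ne\emptyset$.
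\end{lemma}

\begin{proof}
Suppose that $\infty\in H$. Since $H$ is discrete, there is $n$ with $a_n\notin H$.
We have $b_n\in c(h)$ only for $h=a_n$, and thus $b_n\notin c[H]$.
As $\infty\in c(b_n)\cap H$, we may take $t:=b_n$.

Suppose that $\infty\notin H$. Since $\infty\in c[H]$, there is $n$ with $b_n\in H$.
Take the least such $n$. We have $a_n\in c(h)$ only for $h=\infty$ and for $h=b_m$ with
$m<n$, and thus $a_n\notin c[H]$.
As $b_n\in c(a_n)\cap H$, we may take $t:=a_n$.
\end{proof}

The last lemma of this section is used only for Theorem~\ref{thm:para}.
The families in it need not be distinct.

\begin{lemma}\label{lem:selection}
Let $\mu$ be an infinite cardinal and $|R|\le\mu$. For each $r\in R$, let $A_r$ be a
family of $\mu$ pairwise disjoint, nonempty finite sets. There are sets
$s_{r,\eta}\in A_r$, for $(r,\eta)\in R\times\mu$, such that sets with distinct indices
are disjoint.
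\end{lemma}

\begin{proof}
Choose the sets along an enumeration of $R\times\mu$ of order type at most $\mu$.
At each step, fewer than $\mu$ points have been used, and they meet fewer than $\mu$
members of the relevant family.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let
\[
X:=I^\omega\cup\sset{s\cat\infty}{s\in I^{<\omega}}.
\]
Any two distinct elements of $X$ differ at a place where both are defined.
For a sequence $s\in I^{<\omega}$ and a set $B\sub Y$, let
\[
[s,B]:=\sset{x\in X}{s\sub x\text{ and }x(|s|)\in B},\qquad [s]:=[s,Y].
\]
The sets $[s,B]$, with $B$ clopen in $Y$, are closed under finite intersections, and
thus form a base for a topology $\tau$ on $X$. They separate points, and they are
$\tau$-clopen, since
\[
X\setminus[s,B]=[s,Y\setminus B]\cup\Un_{n<|s|}[s\rest n,Y\setminus\set{s(n)}].
\]
For a base, it suffices to let $B$ range over the singletons of $I$ and the sets $Y_n$.
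It follows that $\tau$ is separable and metrizable.

For $k<\omega$, define
\[
N_k(x):=
\begin{cases}
[s,Y_k] & \text{if } x=s\cat\infty,\\[2pt]
\set{x}\cup\Un_{n\ge k}[x\rest n,\,c(x(n))] & \text{if } x\in I^\omega.
\end{cases}
\]
Declare a set $U\sub X$ open if, for each point $x\in U$, there is $k$ with
$N_k(x)\sub U$. From now on, $X$ carries this topology.

\begin{claim}\label{cl:properties}
The space $X$ is a zero-dimensional, first countable, separable butterfly space.
\end{claim}

\begin{proof}
Every $\tau$-neighborhood of a point $x$ contains some set $N_k(x)$, so the topology of
$X$ is finer than $\tau$. Each set $N_k(x)\setminus\set{x}$ is $\tau$-open.
Thus the sets $N_k(x)$ are open and form a base at $x$, and $X$ is a first countable
butterfly space. Each set $N_k(x)$ has nonempty $\tau$-interior, and thus $X$ is
separable.

We show that each set $N_k(x)$ is $\tau$-closed. This is clear for $x=s\cat\infty$.
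Let $x\in I^\omega$. The $\tau$-open sets $[x\rest n,Y\setminus\set{x(n)}]$ partition
$X\setminus\set{x}$. The intersection of $N_k(x)$ with the $n$th of these sets is empty
for $n<k$, and is the $\tau$-clopen set $[x\rest n,c(x(n))]$ for $n\ge k$.
Thus the complement of $N_k(x)$ is $\tau$-open.
\end{proof}

Let $N(x):=N_0(x)$ for all $x\in X$. By the definition, for each $s\in I^n$ and all
points $d,x\in[s]$,
\begin{equation}\label{eq:split}
x\in N(d)\text{ and }x(n)\ne d(n)\quad\Longrightarrow\quad x(n)\in c(d(n)).
\end{equation}

Suppose, towards a contradiction, that $D$ is a discrete kernel of $N$.
Call a sequence $s\in I^{<\omega}$ \emph{sheltered} if $N(d)\cap[s]=\emptyset$ for all
$d\in D\setminus[s]$. The empty sequence is sheltered.

\begin{claim}\label{cl:extend}
For each sheltered sequence $s$, there is $t\in I$ such that $s\cat t$ is sheltered and
$D\cap[s,c(t)]\ne\emptyset$.
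\end{claim}

\begin{proof}
Let $n:=|s|$ and $H:=\sset{d(n)}{d\in D\cap[s]}$. We verify the hypotheses of
Lemma~\ref{lem:step}.

If $\infty\in H$, then $s\cat\infty\in D$. Since $D$ is discrete, there is $k$ with
$D\cap[s,Y_k]=\set{s\cat\infty}$, and then $H\cap Y_k=\set{\infty}$.
All other points of $Y$ are isolated. Thus $H$ is discrete.

Pick $d\in D$ with $s\cat\infty\in N(d)$. Since $s$ is sheltered, we have $d\in[s]$.
Then $\infty\in c(d(n))$: by the definition of $c(\infty)$ if $d(n)=\infty$, and
by~\eqref{eq:split} otherwise. Thus $\infty\in c[H]$.

Let $t$ be the element given by Lemma~\ref{lem:step}. Since $c(t)\cap H\neq\emptyset$,
the set $D$ meets $[s,c(t)]$.
Let $d\in D\setminus[s\cat t]$. If $d\notin[s]$, then $N(d)$ is disjoint from $[s]$.
If $d\in[s]$, then $d(n)\in H\setminus\set{t}$ and $t\notin c(d(n))$, so $N(d)$ is
disjoint from $[s\cat t]$ by~\eqref{eq:split}. Thus $s\cat t$ is sheltered.
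\end{proof}

Applying Claim~\ref{cl:extend} repeatedly, we obtain a point $y\in I^\omega$ such that,
for all $n$, the sequence $y\rest n$ is sheltered and
\begin{equation}\label{eq:meets}
D\cap[y\rest n,\,c(y(n))]\ne\emptyset.
\end{equation}
Pick $d\in D$ with $y\in N(d)$. Then $d\in[y\rest n]$ for all $n$, and thus $y=d\in D$.
By~\eqref{eq:meets}, every set $N_k(y)$ contains a point of $D$ other than $y$.
This contradicts the discreteness of $D$.

Thus $X$ is not dually discrete. By Claim~\ref{cl:properties} and
Lemma~\ref{lem:subpara}, it has the remaining properties listed in
Theorem~\ref{thm:main}.
\qed

\section{Proof of Theorem \ref{thm:para}}\label{sec:para}

Let $\lambda:=\mu^+=2^\mu$, so that $\lambda^\mu=\lambda$.
For a set $s\in[\lambda]^k$, write $s=\set{s(0)<\dots<s(k-1)}$.

\subsection*{The ambient space}
Let $V:=\mu\times\omega$ and $J:=V\cup\set{*}$. The points of $V$ are isolated in $J$,
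and the sets $J_n:=\set{*}\cup(\mu\times(\omega\setminus n))$ form a base at the point $*$.
Our example will be a subspace of the zero-dimensional space $J^\lambda$.

A \emph{box} is a function $\sigma$ on a finite subset of $\lambda$, each of whose values
is either a singleton of $V$ or one of the sets $J_n$. The sets
\[
[\sigma]:=\sset{x\in J^\lambda}{x(\alpha)\in\sigma(\alpha)\text{ for all }\alpha\in\operatorname{dom}\sigma}
\]
form a base. A box is \emph{below} $\gamma$ if its domain is contained in $\gamma$.
For each $\gamma<\lambda$, there are at most $\mu$ boxes below $\gamma$.

For each $\alpha<\lambda$, fix a sequence $\langle\sigma^\alpha_i:i<\mu\rangle$ of boxes
below $\alpha$. Since $\lambda^\mu=\lambda$, we can arrange that every $\mu$-sequence of
boxes occurs for some odd $\alpha$. For even $\alpha$, let all $\sigma^\alpha_i$ be the
empty function, so that $[\sigma^\alpha_i]=J^\lambda$.

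For a function $w\in V^\lambda$, define a point $\widehat w\in J^\lambda$ by recursion.
At step $\alpha$, the restriction $\widehat w\rest\alpha$ already decides which of the
sets $[\sigma^\alpha_j]$ contain $\widehat w$. If $w(\alpha)=(i,n)$, let
\[
\widehat w(\alpha):=
\begin{cases}
(i,n) & \text{if }\widehat w\in[\sigma^\alpha_i],\\
(j,n) & \text{if }\widehat w\notin[\sigma^\alpha_i]\text{ and $j$ is least with }\widehat w\in[\sigma^\alpha_j],\\
* & \text{if }\widehat w\notin\Un_{j<\mu}[\sigma^\alpha_j].
\end{cases}
\]
The restriction $\widehat w\rest\gamma$ depends only on $w\rest\gamma$, and
$\widehat w(\alpha)=w(\alpha)$ for all even $\alpha$.

\begin{claim}\label{cl:para}
Every subspace $X\sub\sset{\widehat w}{w\in V^\lambda}$ of hereditary Lindel\"of number
at most $\mu$ is hereditarily paracompact and perfectly normal.
\end{claim}

\begin{proof}
Let $\mathcal U$ be a family of open subsets of $X$ with nonempty union $U$.
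By the hypothesis, there is $\alpha<\lambda$ such that the sets
$X\cap[\sigma^\alpha_i]$, for $i<\mu$, refine $\mathcal U$ and have union $U$.
The clopen sets
\[
U_{i,n}:=\sset{x\in X}{x(\alpha)=(i,n)}\sub[\sigma^\alpha_i]
\]
then partition $U$ and refine $\mathcal U$. It follows that every subspace of $X$ is
paracompact. For each $n$, the set $\Un_{i<\mu}U_{i,n}$ is closed, since
$\mu\times\set{n}$ is closed in $J$. Thus $U$ is an $F_\sigma$ set.
\end{proof}

Call a box $\sigma$ \emph{coherent} if $[\sigma\rest\alpha]\sub[\sigma^\alpha_i]$
whenever $\sigma(\alpha)=\set{(i,n)}$. Define a function
$u_\sigma\colon\operatorname{dom}\sigma\to V$ by letting $u_\sigma(\alpha):=(i,n)$ if
$\sigma(\alpha)=\set{(i,n)}$, and $u_\sigma(\alpha):=(0,n)$ if $\sigma(\alpha)=J_n$.

\begin{claim}\label{cl:coherent}
Let $w\in V^\lambda$.
\begin{enumerate}
\item The sets $[\sigma]$ containing $\widehat w$, with $\sigma$ coherent, form a base at
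$\widehat w$.
\item Let $\sigma$ be coherent and $\gamma<\lambda$. If
$\widehat w\in[\sigma\rest\gamma]$ and $w$ agrees with $u_\sigma$ on
$\operatorname{dom}\sigma\setminus\gamma$, then $\widehat w\in[\sigma]$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) We prove, by induction on $\gamma$, that for each box $\rho$ below $\gamma$ with
$\widehat w\in[\rho]$ there is a coherent box $\sigma$ below $\gamma$ with
$\widehat w\in[\sigma]\sub[\rho]$. The empty box is coherent, so let
$\alpha:=\max\operatorname{dom}\rho<\gamma$.

If $\widehat w(\alpha)=*$, then $\rho(\alpha)$ is one of the sets $J_n$. Apply the
inductive hypothesis to $\rho\rest\alpha$, and extend the resulting box by
$\sigma(\alpha):=\rho(\alpha)$.
If $\widehat w(\alpha)=(i,n)$, then
$\widehat w\in[\rho\rest\alpha]\cap[\sigma^\alpha_i]$, and this intersection is given by
a box below $\alpha$. Apply the inductive hypothesis to that box, and extend the result by
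$\sigma(\alpha):=\set{(i,n)}$.

(2) Proceed by induction on $\alpha\in\operatorname{dom}\sigma\setminus\gamma$, assuming
that $\widehat w\in[\sigma\rest\alpha]$.
If $\sigma(\alpha)=\set{(i,n)}$, then $w(\alpha)=(i,n)$ and, by coherence,
$\widehat w\in[\sigma^\alpha_i]$. Thus $\widehat w(\alpha)=(i,n)$.
If $\sigma(\alpha)=J_n$, then $w(\alpha)=(0,n)$, and thus
$\widehat w(\alpha)\in\set{*}\cup(\mu\times\set{n})\sub J_n$.
\end{proof}

We will use the following consequence of the $\Delta$-system Lemma, and refer to it as
\emph{thinning}. Suppose that boxes $\sigma_{\eta,l}$ are given, for $\eta<\lambda$ and
$l<k<\omega$. After passing to a subsequence of length $\lambda$, there is
$\gamma<\lambda$ such that the boxes $\sigma_{\eta,l}\rest\gamma$ do not depend on
$\eta$, and the sets
\[
d_\eta:=\Un_{l<k}\operatorname{dom}\sigma_{\eta,l}\setminus\gamma
\]
are pairwise disjoint and have the same size. Indeed, take $\gamma$ above the root, and
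use that there are at most $\mu$ boxes below $\gamma$.

\subsection*{The construction}
We define functions $w_\beta\in V^\lambda$, and thus points
$x_\beta:=\widehat{w_\beta}$, for $\beta<\lambda$.
Call a set $E\sub\lambda$ \emph{$\gamma$-discrete} if for each $\beta\in E$ there is a
box $\sigma$ below $\gamma$ with
\[
\sset{\beta'\in E}{x_{\beta'}\in[\sigma]}=\set{\beta}.
\]
A set is \emph{$\gamma$-small} if it is a finite union of $\gamma$-discrete sets, and is
\emph{small} if it is $\lambda$-small.

Fix sets $S_\gamma$ and $D_\gamma$, for $\gamma<\lambda$, as follows.
Each $S_\gamma$ is either empty, or is a family of $\mu$ pairwise disjoint members of
$[\gamma]^k$ for some $k=k_\gamma>0$. Every family of $\mu$ pairwise disjoint members of
$[\lambda]^k$, for $0<k<\omega$, occurs cofinally often.
Each $D_\gamma$ is a subset of $\gamma$, and every member of $[\lambda]^{\le\mu}$ occurs
for cofinally many even $\gamma$.
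Let $E_\gamma:=D_\gamma$ if $D_\gamma$ is $\gamma$-small, and $E_\gamma:=\emptyset$
otherwise. The set $E_\gamma$ is determined by the values $w_\beta(\alpha)$ for
$\alpha,\beta<\gamma$.

We arrange the following properties.
\begin{enumerate}
\item[(A)] Suppose that $S_\xi\ne\emptyset$, the set $e\sub\lambda\setminus\xi$ is
finite, and $p\colon k_\xi\times e\to V$. There are $\mu$ sets $s\in S_\xi$ such that
$w_{s(l)}(\alpha)=p(l,\alpha)$ for all $l<k_\xi$ and $\alpha\in e$.
\item[(B)] Suppose that $\xi\le\gamma$, and $\mu$ members of $S_\xi$ are disjoint from
$E_\gamma$. For each $q\in V^{k_\xi}$ there is $s\in S_\xi$ such that
$w_\gamma(s(l))=q(l)$ for all $l<k_\xi$.
\item[(C)] $w_\gamma(\gamma)=(0,0)$, and $w_\gamma(\alpha)=(0,1)$ for all
$\alpha\in E_\gamma$.
\end{enumerate}

At stage $\gamma$, the values $w_\beta(\alpha)$ are known for $\alpha,\beta<\gamma$, and
(A) holds for all $e\sub\gamma$. (For $e=\emptyset$, it is trivial.)

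We first define $w_\beta(\gamma)$ for $\beta<\gamma$. Consider all quadruples
$(\xi,e,p,q)$, where $\xi\le\gamma$, the objects $\xi,e,p$ are as in (A),
$e\sub\gamma$, and $q\in V^{k_\xi}$. There are at most $\mu$ of them. Associate with
each one the family of all $s\in S_\xi$ that satisfy the conclusion of (A) for $e$ and
$p$, and apply Lemma~\ref{lem:selection}. For each set $s$ chosen for $(\xi,e,p,q)$, let
$w_{s(l)}(\gamma):=q(l)$ for all $l<k_\xi$. Let the remaining values be $(0,0)$.
Now (A) holds for all $e\sub\gamma+1$.

Next we define $w_\gamma(\alpha)$ for $\alpha\le\gamma$. Begin with the values
prescribed by (C). Associate with each pair $(\xi,q)$ as in (B) the family of all members
of $S_\xi$ that are disjoint from $E_\gamma$, and apply Lemma~\ref{lem:selection}.
For each set $s$ chosen for $(\xi,q)$, let $w_\gamma(s(l)):=q(l)$ for all $l<k_\xi$.
Let the remaining values be $(0,0)$. This gives (B) and (C), and ends the recursion.

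\subsection*{The verification}
We give $[\lambda]^k$ the topology, not necessarily Hausdorff, that is induced by the map
$s\mapsto(x_{s(0)},\dots,x_{s(k-1)})\in(J^\lambda)^k$.

\begin{claim}\label{cl:dense}
Let $0<k<\omega$. Every pairwise disjoint family $A\sub[\lambda]^k$ has a dense
subfamily of cardinality at most $\mu$.
\end{claim}

\begin{proof}
Otherwise, there are sets $s_\eta\in A$, for $\eta<\lambda$, each outside the closure of
the preceding ones. Choose coherent boxes $\sigma_{\eta,l}$ with
$x_{s_\eta(l)}\in[\sigma_{\eta,l}]$, such that no $\zeta<\eta$ has
$x_{s_\zeta(l)}\in[\sigma_{\eta,l}]$ for all $l<k$.
Thin out to obtain $\gamma$ and the sets $d_\eta$.

Pick $\xi$ with $S_\xi=\sset{s_\zeta}{\zeta<\mu}$, and then $\eta\ge\mu$ with
$d_\eta\cap\xi=\emptyset$. By (A), there is $\zeta<\mu$ such that, for each $l<k$, the
function $w_{s_\zeta(l)}$ agrees with $u_{\sigma_{\eta,l}}$ on
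$\operatorname{dom}\sigma_{\eta,l}\setminus\gamma$. We also have
\[
x_{s_\zeta(l)}\in[\sigma_{\zeta,l}\rest\gamma]=[\sigma_{\eta,l}\rest\gamma].
\]
By Claim~\ref{cl:coherent}(2), $x_{s_\zeta(l)}\in[\sigma_{\eta,l}]$ for all $l<k$, a
contradiction.
\end{proof}

\begin{claim}\label{cl:avoid}
Let $0<k<\omega$, and let $A\sub[\lambda]^k$ be a pairwise disjoint family of
cardinality $\lambda$. There is a subfamily $S\sub A$ of cardinality $\mu$ such that
every small set is disjoint from $\mu$ members of $S$.
\end{claim}

\begin{proof}
It suffices to find a subfamily of cardinality at most $\mu$ such that every small set is
disjoint from one of its members. Indeed, we can then split $A$ into $\mu$ parts of
cardinality $\lambda$, and take the union of the subfamilies obtained for the parts.

By Claim~\ref{cl:dense}, choose families $A_j$ of cardinality at most $\mu$, for
$j<\omega$, such that $A_j$ is a dense subset of $A\setminus\Un_{i<j}A_i$.
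These families are nonempty and pairwise disjoint.
We prove the following assertion by induction on $j$:
if $Z_1,\dots,Z_j$ are discrete subspaces of $A$, then every open set $O$ that meets
$A_j$ contains an element of
\[
(A_0\cup\dots\cup A_j)\setminus(Z_1\cup\dots\cup Z_j).
\]
For $j=0$ there is nothing to prove. Let $j>0$ and $s\in O\cap A_j$.
If $s$ is in none of the sets $Z_i$, we are done. Thus assume that $s\in Z_j$, and take
an open set $O'\sub O$ with $O'\cap Z_j=\set{s}$. The set $O'$ meets $A_{j-1}$.
By the inductive hypothesis, it contains an element $t\in A_0\cup\dots\cup A_{j-1}$
outside $Z_1\cup\dots\cup Z_{j-1}$. Since $t\ne s$, we also have $t\notin Z_j$.

For each $\lambda$-discrete set $E$ and each $l<k$, the subspace
$\sset{s\in A}{s(l)\in E}$ is discrete, since the map $s\mapsto s(l)$ is injective on
$A$. Thus the members of $A$ that meet a given small set form a finite union of discrete
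subspaces. By the assertion, the family $\Un_{j<\omega}A_j$ is as required.
\end{proof}

Let $X:=\sset{x_\beta}{\beta<\lambda\text{ is even}}$.

\begin{claim}\label{cl:hL}
The hereditary Lindel\"of number of $X$ is at most $\mu$.
\end{claim}

\begin{proof}
Otherwise, there are distinct ordinals $\beta_\eta$ and coherent boxes $\sigma_\eta$, for
$\eta<\lambda$, such that
\[
x_{\beta_\eta}\in[\sigma_\eta]\setminus\Un_{\zeta<\eta}[\sigma_\zeta].
\]
Thin out to obtain $\gamma$ and the sets $d_\eta$, of common size $k$.
Since the boxes are distinct, $k>0$. Since $|V^k|=\mu$, we may also assume that there is
$q\in V^k$ with $u_{\sigma_\eta}(d_\eta(l))=q(l)$ for all $\eta<\lambda$ and $l<k$.

Apply Claim~\ref{cl:avoid} to the family $\sset{d_\eta}{\eta<\lambda}$ to obtain a
subfamily $S$, and pick $\xi$ with $S_\xi=S$. Choose $\eta$ such that $\beta_\eta\ge\xi$
and $S\sub\sset{d_\zeta}{\zeta<\eta}$.
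The set $E_{\beta_\eta}$ is small, and is thus disjoint from $\mu$ members of $S_\xi$.
By (B), there is $\zeta<\eta$ such that $w_{\beta_\eta}$ agrees with $u_{\sigma_\zeta}$
on $d_\zeta$. Since
$x_{\beta_\eta}\in[\sigma_\eta\rest\gamma]=[\sigma_\zeta\rest\gamma]$,
Claim~\ref{cl:coherent}(2) gives $x_{\beta_\eta}\in[\sigma_\zeta]$, a contradiction.
\end{proof}

\begin{claim}\label{cl:nokernel}
There is a neighborhood assignment on $X$ such that no finite union of discrete
subspaces is a kernel.
\end{claim}

\begin{proof}
Let $K$ be a set of even ordinals that contains exactly one index for each point of $X$.
For $\beta\in K$, let
\[
N(x_\beta):=\sset{x\in X}{x(\beta)=(0,0)}.
\]
Since $\beta$ is even, this is a neighborhood of $x_\beta$ by (C).

Suppose that $E\sub K$, and $D:=\sset{x_\beta}{\beta\in E}$ is a finite union of
discrete subspaces. Then $E$ is small, and $|E|\le\mu$ by Claim~\ref{cl:hL}.
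It follows that $E$ is $\gamma$-small for all large enough $\gamma<\lambda$.
Thus $E=E_\gamma$ for some even $\gamma$. By (C), the point $x_\gamma\in X$ has
$x_\gamma(\beta)=(0,1)$ for all $\beta\in E$, and therefore $x_\gamma\notin N[D]$.
\end{proof}

Theorem~\ref{thm:para} follows from Claims~\ref{cl:para}, \ref{cl:hL},
and~\ref{cl:nokernel}.
\qed

\section{Further results}

The first example cannot be made Lindel\"of within its class.

\begin{proposition}\label{prp:Lindelof}
Every Lindel\"of butterfly space is dually discrete.
\end{proposition}

\begin{proof}
Let $N$ be a neighborhood assignment on such a space $X$. We may assume that
$N(x)\setminus\set{x}\in\tau$ for all $x$. For each member $B$ of a fixed countable base
of $\tau$, let $A_B:=\sset{x\in X}{B\sub N(x)}$.

We construct finite sets $\emptyset=D_0\sub D_1\sub\dotsb$. Given $D_n$, let
$O_n:=N[D_n]$, and choose a countable set $C_n\sub X\setminus O_n$ with
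$X\setminus O_n\sub N[C_n]$. At each step we treat one subset of $X$, using a
bookkeeping that treats every set $A_B$, and every singleton of $\Un_nC_n$, at some step.
If the set treated at step $n$ has a point outside $O_n$, we add one such point to $D_n$
to obtain $D_{n+1}$. Otherwise, $D_{n+1}:=D_n$.

Let $O:=\Un_nO_n$ and $F:=X\setminus O$. Then $C_n\sub O$ for all $n$.
Suppose that $x,y\in F$ are distinct and $y\in N(x)$. Pick a basic set $B$ with
$y\in B\sub N(x)$. Since $x\in A_B\setminus O$, a point of $A_B$ was added when this set
was treated. Then $y\in B\sub O$, a contradiction.
Thus $F$ is closed and discrete, and hence countable.

Enumerate $F=\sset{y_n}{n<|F|}$, and pick $e_n\in C_n$ with $y_n\in N(e_n)$.
The set $D:=\Un_nD_n\cup\sset{e_n}{n<|F|}$ is a kernel. It is contained in $O$, and
meets each open set $O_n$ in a finite set. Thus it is discrete.
\end{proof}

\begin{corollary}\label{cor:product}
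There are zero-dimensional, first countable, hereditarily Lindel\"of, hereditarily
dually discrete spaces $X_0$ and $X_1$ whose product is not dually discrete.
\end{corollary}

\begin{proof}
Order $Y$ by $b_0\prec b_1\prec\dots\prec a_0\prec a_1\prec\dots\prec\infty$.
For $t\in I$, let
\[
c_0(t):=c(t)\cup\sset{u\in Y}{u\prec t},\qquad
c_1(t):=c(t)\cup\sset{u\in Y}{t\prec u}.
\]
These are clopen sets that omit $t$. For $i<2$, define the sets $N^i_k(x)$ and the space
$X_i$ as in Section~\ref{sec:main}, with $c_i$ instead of $c$.
The proof of Claim~\ref{cl:properties} applies to $X_i$.

Suppose that $X_i$ is not hereditarily Lindel\"of. Then there are $k<\omega$ and points
$x_\alpha\in I^\omega$, for $\alpha<\omega_1$, with the same restriction to $k$, such
that $x_\beta\notin N^i_k(x_\alpha)$ whenever $\alpha<\beta$.
These points have two distinct $\tau$-condensation points in $I^\omega$. Thus there are
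$s\in I^{<\omega}$ with $|s|\ge k$, and distinct $t,t'\in I$, such that each of the
sequences $s\cat t$ and $s\cat t'$ is extended by uncountably many points $x_\alpha$.
Interchanging $t$ and $t'$ if needed, we have $t'\in c_i(t)$.
Take $\alpha<\beta$ with $s\cat t\sub x_\alpha$ and $s\cat t'\sub x_\beta$.
Then $x_\beta\in N^i_k(x_\alpha)$, a contradiction.

By Proposition~\ref{prp:Lindelof}, all subspaces of $X_i$ are dually discrete.
Both topologies are finer than $\tau$, so the diagonal is closed in $X_0\times X_1$.
Since $N^0_k(x)\cap N^1_k(x)=N_k(x)$, the diagonal is homeomorphic to the space of
Section~\ref{sec:main}. Finally, dual discreteness passes to a closed subspace: assign
its complement to all points outside it.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} answers, in ZFC, the question whether subparacompact spaces are
D~\cite{BW}, \cite[Question~3]{Eisworth}, together with its version for dual
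discreteness. Subparacompact spaces are submetacompact, and thus countably metacompact and
weakly $\theta$-refinable~\cite{Burke}. Hence none of these properties implies dual
discreteness, even for first countable, submetrizable Tychonoff spaces. This strengthens
the consistent negative answer in~\cite{Tsaban} to the D-part of a problem of
Arhangel'skii~\cite[Question~4]{Eisworth}.

By Theorem~\ref{thm:para}, if all paracompact spaces are dually discrete, then the
Generalized Continuum Hypothesis fails at every infinite cardinal. The same follows if
all metacompact spaces, or all screenable spaces, are dually discrete. In particular,
these assertions are refuted by the Proper Forcing Axiom, and their consistency cannot be
proved without large cardinals. For $\mu=\aleph_0$, the space in Theorem~\ref{thm:para} is
hereditarily Lindel\"of. This case contains the main theorem of~\cite{Tsaban}, and gives
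an example of the kind asked for in~\cite[Problem~11]{SS19}.

We do not know whether ZFC alone provides a paracompact space, or a regular Lindel\"of
space, that is not dually discrete.

\end{document}
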